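\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cro}{{\mbox{\sc cr}}}

\begin{document}

\title{The midrange crossing constant is smaller than $8/(9\pi^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct graphs with $n$ vertices, $n\ll m\ll n^2$ edges, and crossing
number less than $0.090052\,m^3/n^2$. Hence the midrange crossing constant is
smaller than $8/(9\pi^2)=0.090063\ldots$, the upper bound of Pach and T\'oth.
This answers a question of Czabarka, Singgih, Sz\'ekely and Wang in the
negative. We also prove that forbidding $K_r$ multiplies the constant by
$1+\Theta(1/r)$. In particular, it is strictly larger for bipartite graphs
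than for all graphs.
\end{abstract}

\section{Introduction}

All graphs in this note are simple. We write $n=n(G)$ and $m=m(G)$ for the
numbers of vertices and edges of $G$, and $\cro(G)$ for its crossing number,
the fewest crossings possible when $G$ is drawn in the plane. By the Crossing
Lemma \cite{ACNS82,L83}, we have $\cro(G)\ge m^3/(64n^2)$ whenever $m\ge 4n$.
Erd\H os and Guy \cite{EG73} conjectured that the best constant in such an
inequality tends to a limit. Pach, Spencer and T\'oth confirmed this in the
following form.

\begin{theoremA}[\cite{PST00}]
Let $\kappa(n,m)$ be the smallest crossing number of a graph with $n$ vertices
and at least $m$ edges. There is a constant $\kappa>0$ such that
$\kappa(n,m)\,n^2/m^3\to\kappa$ whenever $m/n\to\infty$ and $m/n^2\to 0$.
\end{theoremA}

The number $\kappa$ is called the {\em midrange crossing constant}. Taking many
disjoint copies of a graph makes $m/n^2$ small and changes neither $m/n$ nor
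$\cro(G)n^2/m^3$. Therefore,
\begin{equation}\label{eq_kappa}
\kappa=\liminf_{m(G)/n(G)\to\infty}\frac{\cro(G)\,n(G)^2}{m(G)^3}.
\end{equation}

The lower bound on $\kappa$ has been raised several times
\cite{PT97,PRTT06,A19,BK24}, recently to $1/27.3$ \cite{HNS26}. The upper bound
$$\kappa\le\frac{8}{9\pi^2}=0.090063\ldots$$
comes from a 1997 construction of Pach and T\'oth \cite{PT97,PRTT06}, who
joined all pairs of nearby points of a perturbed square grid. Czabarka,
Singgih, Sz\'ekely and Wang \cite{CSSW20} obtained the same value by joining
nearby random points of a sphere, and asked whether $\kappa=8/(9\pi^2)$. There
was good reason to expect so. If {\em all} pairs of the random points are
joined, we get Moon's drawing of $K_n$ \cite{M65}, which is asymptotically
optimal by the recent proof of the Harary--Hill conjecture \cite{O26,S26}.

We show that the answer is nevertheless negative.

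\begin{theorem}\label{thm_main}
We have $\kappa<0.090052$. In particular, $\kappa<8/(9\pi^2)$.
\end{theorem}

The numerical gain is small, and we do not determine $\kappa$. The theorem
shows that the grid and the sphere constructions are not asymptotically
optimal.

Czabarka, Reiswig, Sz\'ekely and Wang \cite{CRSW19} extended Theorem A to other
classes of graphs, including bipartite graphs. The Crossing Lemma is known with
a better constant for bipartite graphs \cite{ABKPU18}, but that constant is far
below $0.09$. As far as we know, it has been open whether the bipartite
midrange crossing constant differs from $\kappa$. We show that forbidding any
fixed subgraph increases the constant. For $r\ge 3$, let $\kappa_r$ be the
lower limit in (\ref{eq_kappa}) taken over $K_r$-free graphs only.

\begin{theorem}\label{thm_free}
There is an absolute constant $c>0$ such that for every $r\ge 3$,
$$\left(1+\frac cr\right)\kappa\le\kappa_r\le\left(1+\frac1{r-2}\right)\kappa.$$
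\end{theorem}

\section{Proof of Theorem \ref{thm_main}}

The proof of Theorem~\ref{thm_free} uses the randomized embedding method of \v Cern\'y, Kyn\v cl and
T\'oth \cite{CKT13}, which builds on the work of Leighton \cite{L83} and of Fox
and Cs.~T\'oth \cite{FT08}. An edge to be added to a drawing is given several
{\em potential edges}, each running close to a path that is already drawn, and
one of them is picked at random.

For Theorem~\ref{thm_main}, we place the vertices densely on a family of parallel rows. Edges between
different rows are straight, and edges within a row are embedded along the row,
in a way that resembles this method.
Unlike in \cite{CKT13}, the random choices will be correlated: the side of an
edge depends on the sum of its endpoints. We borrow this rule from the drawing
of $K_n$ by Bla\v zek and Koman \cite{BK64}.

\begin{definition}
The {\em band} $B(N,q)$ is the graph on $\{1,\ldots,N\}$ in which $a<c$ are
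adjacent if $c-a\le q$. Place its vertices at points $x_1<\cdots<x_N$ of the
$x$-axis, and let $\varepsilon>0$ be small. The two {\em potential $ac$-edges}
are the arcs $y=\pm\varepsilon(x-x_a)(x_c-x)$, $x_a\le x\le x_c$. They follow
the path $a,a+1,\ldots,c$ on its upper and lower side.
\end{definition}

Two potential edges cross if and only if they are on the same side and their
endpoints alternate, and then they cross once. We write $z_+=\max(z,0)$.

\begin{lemma}\label{lemma_band}
There is a constant $\beta<0.12325$ such that $B(N,q)$ can be drawn, using
potential edges, with at most $N(\beta q^3+O(q^2))$ crossings.
\end{lemma}

\begin{proof}
Let $h=0.9$ and pick $\tau\in[0,2)$ uniformly at random. Draw the edge $ac$ on
the upper side if $\lfloor (a+c)/(hq)+\tau\rfloor$ is even, and on the lower
side otherwise. Suppose that the endpoint sums of two edges differ by $zq$. The
probability $\Lambda(z)$ that they are on the same side equals $1$ at the even
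multiples of $h$, equals $0$ at the odd multiples, and is linear in between.
Thus, for $0\le z\le 2$,
$$\Lambda(z)=1-\frac{z-2(z-h)_++2(z-2h)_+}{h}.$$

Consider edges $ac$ and $bd$ with $a<b<c<d$, and let $i=b-a$, $j=d-c$. Their
endpoint sums differ by $i+j$. Given $a$, $i$ and $j$, there are at most
$q-\max(i,j)$ choices for $c-b$. So the expected number of crossings is at most
$$N\sum_{i,j=1}^{q}\bigl(q-\max(i,j)\bigr)\Lambda\left(\frac{i+j}q\right)
=N\bigl(\beta q^3+O(q^2)\bigr),$$
where
$$\beta=\int_0^1\!\!\int_0^1\bigl(1-\max(u,v)\bigr)\Lambda(u+v)\,du\,dv
=\int_0^2W(z)\Lambda(z)\,dz$$
and
$$W(z)=2\int_{z/2}^{\min(1,z)}(1-u)\,du=\left(1-\frac z2\right)^2-(1-z)_+^2.$$
We have $\int_0^2W(z)\,dz=1/3$, and for $0\le y\le 2$,
$$\int_0^2W(z)(z-y)_+\,dz=\frac{(2-y)^4-4(1-y)_+^4}{48}.$$
Using this with $y=0$, $0.9$ and $1.8$, we get
$$\beta=\frac13-\frac{12-2\cdot1.4637+2\cdot0.0016}{0.9\cdot48}=0.123245\ldots$$
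For some $\tau$ the number of crossings does not exceed its expectation.
\end{proof}

Independent choices would give $1/6$ in place of $\beta$, which is too large
for the parameters used below.

Now fix integers $w\ge0$ and $s_1>\cdots>s_k>0$. For a large integer $t$, let
$N=t^2$ and define a graph $G_t$ on the vertex set $\{1,\ldots,N\}^2$. Each row
induces a copy of $B(N,wt)$, whose edges we call {\em flat}. Two vertices in
different rows are joined by a {\em steep} edge if the vector from the lower
one to the upper one belongs to
$$S=\{(\delta,j)\in\mathbb Z^2:\ 1\le j\le k,\ |\delta|\le js_jt\}.$$
Put
$$T_j=3\sum_{i<j}i^2s_i^2+\Bigl(2j^2+\sum_{i<j}i^2\Bigr)s_j^2,$$
$$A=w+2\sum_{j=1}^kjs_j,\qquad
C=\frac23\sum_{j=1}^kj^2s_jT_j+w^2\sum_{j=1}^kj^2s_j.$$

\begin{lemma}\label{lemma_rows}
As $t\to\infty$, we have $m(G_t)=(A+o(1))\,tN^2$ and
$$\cro(G_t)\le\bigl(C+\beta w^3+o(1)\bigr)\,t^3N^2.$$
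\end{lemma}

\begin{proof}
Every degree is at most $2(wt+|S|)=2(At+k)$, with equality for all but $o(N^2)$
vertices. This gives the number of edges.

Move every vertex within its row by a tiny generic amount, and draw the steep
edges as segments. No steep edge passes through a vertex. Draw each row by
Lemma~\ref{lemma_band}. If the displacements and $\varepsilon$ are small
enough, then any two edges cross at most once, and they can cross only if the
corresponding closed segments of the unperturbed grid intersect. Multiple
crossing points can be separated by a local perturbation, so it suffices to
count crossing pairs. They are of three kinds.

\smallskip
\noindent{\em Two steep edges.}
Let $p,p'\in S$. The segment $z+[0,p']$ meets $[0,p]$ if and only if $z$ lies
in the closed parallelogram $[0,p]-[0,p']$. This parallelogram contains at most
$|\det(p,p')|+2k+1$ lattice points. If it is nondegenerate, this follows from
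Pick's theorem, since its boundary has at most $4k$ lattice points. Otherwise
it is a nonhorizontal segment of height at most $2k$. As $|S|=O(t)$, the number
of crossings of this kind is at most
$$\frac{N^2}2\sum_{p,p'\in S}|\det(p,p')|+O(t^2N^2).$$
Write $p=(iut,i)$ and $p'=(jvt,j)$. Then $|\det(p,p')|=ijt\,|u-v|$, where $u$
runs over $[-s_i,s_i]$ in steps of $1/(it)$, and $v$ runs over $[-s_j,s_j]$ in
steps of $1/(jt)$. For $i\le j$,
$$\int_{-s_j}^{s_j}\int_{-s_i}^{s_i}|u-v|\,du\,dv
=\int_{-s_j}^{s_j}(s_i^2+v^2)\,dv=2s_i^2s_j+\frac23s_j^3.$$
Hence our bound, divided by $t^3N^2$, tends to
$$\sum_j\frac43j^4s_j^3+\sum_{i<j}i^2j^2\Bigl(2s_i^2s_j+\frac23s_j^3\Bigr)
=\frac23\sum_jj^2s_jT_j.$$

\smallskip
\noindent{\em A flat edge and a steep edge.}
Let $e$ be a flat edge of length $\ell$ in row $y$, drawn, say, on the upper
side. A steep edge with vector $(\delta,j)$ that crosses $e$ has its lower
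endpoint in one of the $j$ rows $y-j+1,\ldots,y$. In the unperturbed grid, the
edges with this vector starting in a given row meet row $y$ at unit spacing. So
at most $\ell+1$ of them cross $e$. The number of crossings of this kind is
therefore at most
$$N^2\sum_{\ell=1}^{wt}(\ell+1)\sum_{j=1}^kj(2js_jt+1)
=\Bigl(w^2\sum_jj^2s_j+o(1)\Bigr)t^3N^2.$$

\smallskip
\noindent{\em Two flat edges.}
Such edges must be in the same row. By Lemma~\ref{lemma_band}, the $N$ rows
contribute at most $(\beta w^3+o(1))t^3N^2$ crossings.

\smallskip
Adding the three bounds proves the lemma.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thm_main}.}
By (\ref{eq_kappa}) and Lemma~\ref{lemma_rows}, we have
$\kappa\le(C+\beta w^3)/A^3$. Take $k=6$, $w=233$, and the following values of
$s_j$.
$$
\begin{array}{c|r|r|r|r|r}
j&s_j&js_j&j^2s_j&T_j&j^2s_jT_j\\ \hline
1&232&232&232&107\,648&24\,974\,336\\
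2&112&224&448&274\,368&122\,916\,864\\
3&70&210&630&424\,700&267\,561\,000\\
4&47&188&752&545\,914&410\,527\,328\\
5&31&155&775&627\,212&486\,089\,300\\
6&17&102&612&659\,110&403\,375\,320\\ \hline
\mbox{sum}&&1111&3449&&1\,715\,444\,148
\end{array}
$$
Then $A=233+2\cdot1111=2455$ and
\begin{align*}
C&=1\,143\,629\,432+187\,242\,761=1\,330\,872\,193,\\
\beta w^3&<0.12325\cdot12\,649\,337<1\,559\,031.
\end{align*}
Consequently,
$$\kappa<\frac{1\,332\,431\,224}{14\,796\,346\,375}=0.0900513\ldots<0.090052.$$
\qed

\section{Proof of Theorem \ref{thm_free}}

If a drawing has $m$ edges and $X$ crossings, then adding edges at a cost of
fewer than $3X/m$ crossings each decreases $X/m^3$. We show that a $K_r$-free
graph has many cheap potential edges and that they are well spread out. They
play the role of the paths in the earrings of \cite{CKT13}: a sparse random
choice of them creates few crossings between new edges.

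We use the Motzkin--Straus inequality \cite{MS65}. If $G$ is $K_r$-free and
$x_v\ge0$ for every vertex $v$, then
\begin{equation}\label{eq_MS}
2\sum_{uv\in E(G)}x_ux_v\le\left(1-\frac1{r-1}\right)\Bigl(\sum_vx_v\Bigr)^2.
\end{equation}

\begin{lemma}\label{lemma_curves}
There are absolute constants $0<c_1\le1\le c_2$ with the following property.
Let $G$ be a $K_r$-free graph with $n$ vertices and $m=dn$ edges, where $d$ is
large enough in terms of $r$. Suppose that $X=\cro(G)\le md^2$, and let
$\lambda=3X/m$. Then for an optimal drawing of $G$ there is a family
$\mathcal P$ of simple curves, each joining two distinct nonadjacent vertices
and avoiding all other vertices, such that
\begin{itemize}
\item[(a)] $|\mathcal P|\ge c_1md^4/r$;
\item[(b)] each curve has at most $11\lambda/12+2$ crossings with the edges of $G$;
\item[(c)] any two vertices are joined by at most $c_2d^4$ curves;
\item[(d)] each curve has at most $c_2\lambda d^4$ crossings with the other curves.
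\end{itemize}
\end{lemma}

\begin{proof}
In an optimal drawing, any two edges have at most one common point. By the
Crossing Lemma and our assumption, $3d^2/64\le\lambda\le3d^2$.

Let $\theta\in(0,1)$ be a small absolute constant, let $K=2/\theta$, and let
$U$ be the set of vertices of degree more than $Kd$. Then $|U|\le\theta n$. We
claim that at most $m/10$ edges have an endpoint in $U$. If at least $m/20$
edges lie inside $U$, then the Crossing Lemma gives
$X\ge(m/20)^3/(64\theta^2n^2)$. Suppose next that $m_1\ge m/20$ edges have
exactly one endpoint in $U$. In the drawing formed by these edges, keep each
vertex of $U$ with probability $p=12n/m_1$ and each other vertex with
probability $\theta p$, independently. Any drawing with $n'$ vertices and $m'$
edges has at least $m'-3n'$ crossings. Taking expectations,
$$\theta^2p^4X\ge\theta p^2m_1-6\theta pn=6\theta pn,$$
so $X\ge m_1^3/(288\,\theta n^2)$. For small $\theta$, both bounds contradict
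$X\le m^3/n^2$. This proves the claim.

Call an edge {\em light} if it has no endpoint in $U$ and has at most
$5\lambda/6$ crossings. At most $2X/(5\lambda/6)=4m/5$ edges violate the second
condition, so at least $m/10$ edges are light. By the Crossing Lemma, the light
edges cross each other $\Omega(md^2)$ times.

Cut each light edge, away from the crossings, into $11$ arcs with at most
$\lambda/12$ crossings each. For such an arc $\gamma$, let $k_\gamma$ be the
number of light edges crossing it. There are at most $11m$ arcs, and
$\sum_\gamma k_\gamma=\Theta(md^2)$. By the Cauchy--Schwarz inequality,
$\sum_\gamma k_\gamma^2=\Omega(md^4)$.

If a light edge $e$ crosses $\gamma$, then the crossing divides $e$ into two
parts. Choose a part with at most $5\lambda/12$ crossings in its interior, and
let $v(e,\gamma)$ be the vertex at its end. Call an ordered triple
$(\gamma,e,e')$ {\em good} if $e$ and $e'$ are light edges crossing $\gamma$,
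and the vertices $v(e,\gamma)$ and $v(e',\gamma)$ are distinct and nonadjacent.
Fix $\gamma$, and let $x_v\le Kd$ be the number of light edges $e$ with
$v(e,\gamma)=v$. By (\ref{eq_MS}), the number of good triples containing
$\gamma$ is
$$k_\gamma^2-2\sum_{uv\in E(G)}x_ux_v-\sum_vx_v^2
\ge\frac{k_\gamma^2}{r}-Kd\,k_\gamma.$$
Summing over $\gamma$, we get $\Omega(md^4/r)-O(md^3)$ good triples. For large
$d$, this is at least $c_1md^4/r$.

We now define one curve for each good triple $(\gamma,e,e')$, which gives (a).
Let $f$ be the edge containing $\gamma$. Give the triple its own copies of $e$,
$f$ and $e'$, with the same endpoints and drawn very close to the originals. We
can do this for all triples at once, so that two copies, or a copy and an edge,
cross once if the underlying edges cross, and do not cross otherwise. Start at
$v(e,\gamma)$, follow the copy of $e$ to the copy of $f$, follow that to the
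copy of $e'$, and continue to $v(e',\gamma)$. If the resulting curve crosses
itself, remove the loop.

The three parts of the curve cross the edges of $G$ at most $5\lambda/12+1$,
$\lambda/12$ and $5\lambda/12+1$ times, respectively. This gives (b). If the
first and the last vertex of a curve are prescribed, then there are at most
$(Kd)^2$ choices for $e$ and $e'$, and then at most $\lambda$ choices for
$\gamma$. This gives (c). Finally, a light edge plays each of the roles $e$,
$f$, $e'$ in at most $\lambda^2$ triples, so it has at most $3\lambda^2$
copies. Hence a curve has at most
$3\cdot\lambda\cdot3\lambda^2\le81\lambda d^4$ crossings with the other curves,
which gives (d).
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thm_free}.}
Fix $r$ and $0<\eta<\kappa$. Let $G$ be a $K_r$-free graph with $d=m/n$ large,
and let $X=\cro(G)$. If $X>md^2$, then $Xn^2/m^3>1>2\kappa$, which is more than
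we need. Otherwise, take the family $\mathcal P$ from
Lemma~\ref{lemma_curves}.

Select each curve independently with probability $p=1/(100c_2d^4)$. Discard
every selected curve that has the same endpoints as another selected curve, and
add the remaining ones to $G$ as edges. We get a drawing of a simple graph $G'$
on the same vertex set. Let
$$x=\frac{p|\mathcal P|}{m},\qquad x_0=\frac{c_1}{100c_2r}.$$
By (a), we have $x\ge x_0$. By (c), each curve becomes an edge with probability
at least $0.99p$, so $\mathbb E\,m(G')\ge(1+0.99x)m$. By (b) and (d), and since
$\lambda=3X/m$ is large,
$$\mathbb E\,\cro(G')\le X+xm\left(\frac{11\lambda}{12}+2+\frac{\lambda}{100}\right)
\le(1+2.8x)X.$$
On the other hand, $m(G')/n\ge d$, so (\ref{eq_kappa}) gives
$\cro(G')\ge(\kappa-\eta)\,m(G')^3/n^2$ for every outcome. By convexity,
$$(1+2.8x)X\ge(\kappa-\eta)(1+0.99x)^3\,\frac{m^3}{n^2}.$$
It follows that
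$$\frac{Xn^2}{m^3}\ge(\kappa-\eta)\,\frac{1+2.97x}{1+2.8x}
\ge(\kappa-\eta)\,\frac{1+2.97x_0}{1+2.8x_0}
\ge(\kappa-\eta)\left(1+\frac{x_0}{12}\right).$$
Letting $\eta\to0$ proves the lower bound with $c=c_1/(1200c_2)$.

For the upper bound we use the standard random coloring argument. Take optimal
drawings of a sequence of graphs attaining the limit in (\ref{eq_kappa}). Color
the vertices independently and uniformly with $r-1$ colors, and delete the
monochromatic edges. What remains is $K_r$-free. Each edge survives with
probability $\alpha=(r-2)/(r-1)$, and these events are pairwise independent. By
Chebyshev's inequality, $(\alpha+o(1))m$ edges survive with probability
$1-o(1)$. By Markov's inequality, at most $(1+\eta)\alpha^2\cro(G)$ crossings
survive with probability at least $\eta/(1+\eta)$. Thus
$\kappa_r\le(1+\eta)\kappa/\alpha$ for every $\eta>0$.
\qed

\section{Concluding remarks}

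The drawing of Pach and T\'oth has straight edges, whereas ours does not. Let
$\overline\kappa$ be defined as in (\ref{eq_kappa}), with only straight-line
drawings allowed. The randomly embedded rows can be replaced by straight-line
ones at a small loss, so $8/(9\pi^2)$ is not optimal in this setting either.

\begin{proposition}
We have $\overline\kappa<0.090053$.
\end{proposition}

\begin{proof}
Take the graph $G_t$ from the proof of Theorem~\ref{thm_main}. For a tiny
$\varepsilon>0$, move the vertex $(x,y)$ to
$\bigl(x,\ y+(-1)^x\varepsilon(N^2+x^2)\bigr)$. Then make a much smaller
generic perturbation, and draw all edges straight.

The first two counts in Lemma~\ref{lemma_rows} remain valid. This is clear for
two steep edges. Consider a flat edge $e$ of length $\ell$ and a vector
$(\delta,j)\in S$. At most $(j-1)(\ell+1)$ edges with this vector cross $e$
without having an endpoint in its row. A vertex of the row between the ends of
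$e$ is incident to at most two edges with this vector, one going up and one
going down, and only one of them can cross $e$. So the total is again at most
$j(\ell+1)$.

Within a row, the even vertices lie on a parabola opening upward, and the odd
vertices lie on its mirror image. A line through two even vertices, or tangent
to their parabola at one of them, passes above all odd vertices of the row. The
symmetric statement holds for odd vertices. Hence two flat edges can cross only
if both are even--even, both are odd--odd, or both are mixed. In the first two
cases they cross when their endpoints alternate. In the third case they cross
when their even ends and their odd ends come in opposite orders. Prescribing
the parities of four endpoints contributes a factor $1/16$. So, with $q=wt$,
the number of crossings in a row is at most $Nq^3$ times
$$\frac2{16}\int_0^1\!\!\int_0^1\bigl(1-\max(u,v)\bigr)\,du\,dv
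+\frac1{16}\int_{-1}^1\!\int_{-1}^1(u-v)_+\,du\,dv+o(1)=\frac18+o(1).$$
Therefore, $\overline\kappa\le(C+w^3/8)/A^3=0.0900528\ldots$
\end{proof}

Let $\kappa_{\rm bip}$ be the midrange crossing constant of bipartite graphs. A
random bipartition of the Pach--T\'oth graph gives
$\kappa_{\rm bip}\le16/(9\pi^2)=0.1801\ldots$ Here, placing the vertices in
rows gains much more.

\begin{proposition}
We have $\kappa<\kappa_{\rm bip}\le1/6$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm_free}, $\kappa<\kappa_3\le\kappa_{\rm bip}$. For the upper
bound, apply Lemma~\ref{lemma_rows} with $w=0$, $k=1$ and $s_1=1$. All edges
join consecutive rows, so $G_t$ is bipartite, and we have $A=2$ and $C=4/3$.
\end{proof}

We have no reason to believe that the bound in Theorem~\ref{thm_main} is sharp.
Our point set is nonuniform in one direction only, and a pattern that varies in
both directions might do better.

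\begin{problem}
Is it true that $\kappa<0.09$?
\end{problem}

The bipartite construction is simple enough that it may be optimal. The random
coloring argument gives $\kappa_{\rm bip}\le2\kappa$, so a positive answer to
the following question would imply $\kappa\ge1/12$.

\begin{problem}
Is it true that $\kappa_{\rm bip}=1/6$?
\end{problem}

\end{document}
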